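\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\fo}{f_{\text{odd}}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Odd partitions of high dimensional boxes from a pinwheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buci\'c, Lidick\'y, Long and Wagner showed that if $3$ divides $d$, then $[5]^d$ has a partition into $25^{d/3}$ odd proper sub-boxes, beating the obvious $3^d$. Their proof rests on a list of $25$ boxes in $[5]^3$. We replace the list by a short argument based on one pinwheel in the plane. We also show that $25$ is the minimum in dimension three.
\end{abstract}
\maketitle

\section{Introduction}

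How few pieces can a discrete cube be cut into, if every piece is a box that is shorter than the cube in every direction? This problem goes back to Kearnes and Kiss~\cite{KK}. Write $[n]=\{1,\dots,n\}$. A \emph{sub-box} of $[n]^d$ is a product $B_1\times\dots\times B_d$ of subsets of $[n]$, called its \emph{sides}, which need not be intervals. It is \emph{proper} if no side equals $[n]$, and \emph{odd} if every side has odd size. Alon, Bohman, Holzman and Kleitman~\cite{ABHK} solved the problem: for $n\ge2$, the minimum number of proper sub-boxes partitioning $[n]^d$ is $2^d$.

For odd $n\ge 3$, a partition of $[n]$ into odd proper subsets has at least three parts. Cutting every coordinate into three gives $3^d$ odd proper sub-boxes, which suggests the following.

\begin{question}[Leader, Mili\'cevi\'c, Tan~\cite{LMT}]
For odd $n\ge3$, are $3^d$ odd proper sub-boxes always needed to partition $[n]^d$?
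\end{question}

Buci\'c, Lidick\'y, Long and Wagner showed that they are not.

\begin{theorem}[Buci\'c, Lidick\'y, Long, Wagner~\cite{BLLW}]\label{thm:main}
For every positive multiple $d$ of $3$, the cube $[5]^d$ can be partitioned into $25^{d/3}\le 2.93^d$ odd proper sub-boxes.
\end{theorem}

All the difficulty lies in the case $d=3$. The first examples came from integer programming (see also~\cite{Wagner}), and the proof in~\cite{BLLW} exhibits $25$ boxes, which must then be checked against the $125$ points of the cube. We know of no other proof in the literature.

Our aim is to give a proof whose only checks take place in a $5\times5$ square. We cut each of three layers of the cube into nine boxes. Stretching some of these boxes fills the border of the other two layers at no cost, and their centres need two new boxes. We then glue three boxes into one in two places, for a total of
\[
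27+2-4=25.
\]

The resulting partition is a close relative of the one in~\cite{BLLW}, and we found the argument by studying that example. In particular, its Boxes 1, 2, 22 and 23 play the roles of our two new boxes and two glued boxes. Our contribution is the derivation. Pinwheels are classical, and one is used in~\cite{LMT} to beat a product partition in a related problem.

A short count shows that the construction cannot be improved in dimension three.

\begin{proposition}\label{prop:lower}
Every partition of $[5]^3$ into odd proper sub-boxes has at least $25$ parts.
\end{proposition}

Section~\ref{sec:setup} fixes notation and reduces Theorem~\ref{thm:main} to $d=3$. Section~\ref{sec:proofs} contains the two proofs, which are independent of each other. We close in Section~\ref{sec:concl} with a remark on higher dimensions and two questions.

\section{Set-up and previous results}\label{sec:setup}

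A sub-box of $[5]^d$ is odd and proper exactly when each side has one or three elements. As observed in~\cite{BLLW}, given partitions of $[5]^d$ and $[5]^{d'}$ into $m$ and $m'$ such boxes, the $mm'$ pairwise products partition $[5]^{d+d'}$ into such boxes. Since $25<2.93^3$, Theorem~\ref{thm:main} therefore follows from its case $d=3$.

We call an odd proper sub-box of $[5]^2$ a \emph{tile}, and a partition of $[5]^2$ into tiles a \emph{tiling}. We regard a single cell as a tile. The \emph{centre} of the square is the tile $C=\{2,3,4\}^2$, and the \emph{border} is $[5]^2\setminus C$. We shall use the two cells
\[
p=(2,4),\qquad q=(4,2)
\]
of the centre. They are exchanged by the \emph{half-turn} $(x,y)\mapsto(6-x,6-y)$.

\section{Partitioning into odd boxes}\label{sec:proofs}

\subsection{The upper bound}

The following lemma supplies the first three layers.

\begin{lemma}\label{lem:three}
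There are tilings $\T_1,\T_2,\T_3$, each with nine tiles and each having $p$ and $q$ as tiles, such that the border is a disjoint union of tiles taken from these tilings.
\end{lemma}

\begin{figure}[ht]
\[
\begin{array}{c|ccccc}
5 & r & R & R & Q & R\\
4 & P & p & P & P & S\\
3 & \cdot & \cdot & \cdot & Q & S\\
2 & \cdot & \cdot & \cdot & q & S\\
1 & \cdot & \cdot & \cdot & Q & s\\ \hline
  & 1 & 2 & 3 & 4 & 5
\end{array}
\qquad\qquad
\begin{array}{c|ccccc}
5 & 2 & 1 & 1 & \mathbf{3} & 1\\
4 & 2 & p & \cdot & \cdot & 1\\
3 & 2 & \cdot & \cdot & \cdot & 1\\
2 & 2 & \cdot & \cdot & q & 1\\
1 & 2 & \mathbf{3} & 2 & 2 & 1\\ \hline
  & 1 & 2 & 3 & 4 & 5
\end{array}
\]
\caption{Left: the pinwheel $\T_1$. Right: the border, with a cell labelled $z$ if it is covered by a tile taken from $\T_z$. The cell $(x,y)$ is in column $x$ and row $y$.}
\label{fig:pinwheel}
\end{figure}

\begin{proof}
Let $\T_1$ be the pinwheel on the left of Figure~\ref{fig:pinwheel}. It consists of the square $\{1,2,3\}^2$ and four arms of four collinear cells, each arm cut into one cell (lower case) and the other three (upper case). Let $\T_2$ be its image under the half-turn. Both tilings have nine tiles, including $p$ and $q$.

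Take the tiles $R$, $S$, $s$ from $\T_1$ and their images from $\T_2$. As the right of the figure shows, these six tiles are disjoint and cover exactly the border without the cells $(2,1)$ and $(4,5)$.

One missing cell is in the column of $p$, and the other is in the column of $q$. So we form $\T_3$ from the three strips
\[
\{2\}\times[5],\qquad \{4\}\times[5],\qquad \{1,3,5\}\times[5].
\]
Cut the first into $p$, $(2,1)$ and the rest, the second into $q$, $(4,5)$ and the rest, and the third into any three tiles. The two missing cells are now tiles of $\T_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:setup} we may assume that $d=3$. Start with the $27$ boxes $B\times\{z\}$, where $z\in\{1,2,3\}$ and $B\in\T_z$. They partition $[5]^2\times\{1,2,3\}$.

For each tile $B$ in the partition of the border, taken from $\T_z$ say, stretch $B\times\{z\}$ to $B\times\{z,4,5\}$. The points still uncovered are those of $C\times\{4\}$ and $C\times\{5\}$. Adding these two boxes gives a partition of $[5]^3$ into $29$ boxes.

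Since $p$ is not in the border, the three boxes $\{p\}\times\{z\}$ were not stretched. Glue them into the single box $\{p\}\times\{1,2,3\}$, and do the same for $q$. This leaves $25$ boxes, and every side of every box has one or three elements.
\end{proof}

\subsection{The lower bound}

We compare the volumes of the boxes with the number of lines or planes that they meet. Counts of this kind are used by Holzman~\cite{Holzman} for partitions of rectangles and by White~\cite{White} for double covers. The planar bound in the first step also follows from Holzman's theorem and parity, but a direct proof is short.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We first show that a tiling with $t$ tiles has $t\ge9$. If there is no $3\times3$ tile, then $3t\ge25$ and we are done. Otherwise there is exactly one, because any two $3$-subsets of $[5]$ intersect. Each of the ten rows and columns meets at least three tiles, and an $a\times b$ tile meets $a+b$ of these lines. Summing over the tiles gives
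\[
\sum(a+b-ab)\ge 30-25=5.
\]
The $3\times3$ tile contributes $-3$ and every other tile contributes $1$, so $t-4\ge5$.

Now consider a partition of $[5]^3$ into $m$ odd proper sub-boxes. It induces a tiling on each of the $15$ planes obtained by fixing one coordinate, so each such plane meets at least nine boxes. An $a\times b\times c$ box meets $a+b+c$ of the planes. Summing over the boxes gives
\[
\sum\bigl(3(a+b+c)-abc\bigr)\ge 3\cdot15\cdot9-125=280.
\]
A box with zero, one, two or three sides of size $3$ contributes $8$, $12$, $12$ or $0$, respectively. Hence $12m\ge280$, and so $m\ge24$. Finally $m$ is odd, since $m$ odd volumes add up to $125$.
\end{proof}

\section{Conclusion and open problems}\label{sec:concl}

Following~\cite{BLLW}, let $\fo(n,d)$ be the least size of a partition of $[n]^d$ into odd proper sub-boxes, with $\fo(n,0)=1$. We have shown that $\fo(5,3)=25$.

In high dimensions one can do slightly better than taking powers of this example. The three boxes coming from the third strip of $\T_3$ are neither stretched nor glued, and their union is $\{1,3,5\}\times[5]\times\{3\}$. The product of this union with $[5]^{d-3}$ can be partitioned into $\fo(5,d-2)$ odd proper sub-boxes. Treating the other $22$ boxes as in Section~\ref{sec:setup}, we obtain
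\[
\fo(5,d)\le \fo(5,d-2)+22\,\fo(5,d-3)\qquad\text{for } d\ge3.
\]
Since $2.921^3>2.921+22$, induction gives $\fo(5,d)=O(2.921^d)$, whereas $25^{1/3}>2.924$. The example in~\cite{BLLW} would serve equally well here.

Our lower bound uses the fact that all sides have size $1$ or $3$, so it leaves larger cubes open.

\begin{question}
Is there an odd $n\ge7$ with $\fo(n,3)<25$?
\end{question}

The main problem raised in~\cite{BLLW} is also untouched by our argument.

\begin{question}[Buci\'c, Lidick\'y, Long, Wagner~\cite{BLLW}]
Does $\fo(n,d)^{1/d}$ tend to $2$ as $d$ and the odd number $n$ both grow?
\end{question}

\end{document}
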